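\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Property}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}

\newcommand{\lda}{\lambda}
\newcommand{\prt}{\partial}
\newcommand{\Phidag}{\Phi^\dagger}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\im}{\operatorname{Im}}

\title{\sffamily Jost solutions and super-Yangian symmetry of the\\
non-linear super-Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

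\begin{abstract}
We give a short proof of the theorem of Caudrelier and Ragoucy on the
$Y(gl(M|N))$ symmetry of the non-linear Schr\"odinger hierarchy with
bosons and fermions. We first solve the quantum auxiliary problem by
applying a product of first order differential operators to a Bethe
wave. Then we read off the monodromy matrix on the line: one diagonal
block is a scalar function of the momenta, and the other is a product
of Yang's $R$-matrices. The exchange relations follow at once, on an
explicit dense domain. Finally, we extract the classical relations by
counting powers of the coupling constant.
\end{abstract}

\section{Introduction}

Two exact methods apply to the quantum non-linear Schr\"odinger (NLS)
equation: the coordinate Bethe ansatz and the quantum inverse
scattering method (both are reviewed in \cite{Gut}). When the field has
several components, the second method reveals a large symmetry algebra.
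A Yangian $Y(sl(2))$ was found for spin $\frac12$ fermions \cite{MuWa},
and $Y(gl(N))$ for $N$ components of the same statistics \cite{MRSZ}.
Caudrelier and Ragoucy \cite{CR} treated the non-linear
super-Schr\"odinger (NLSS) equation, which has $M$ bosonic and $N$
fermionic components. Their main result is that the diagonal blocks
$t(\lda)$ and $D(\lda)$ of the monodromy matrix on the line commute
with each other, and generate respectively the super-Yangian
$Y(gl(M|N))$ and the NLSS hierarchy. Its precise form is a list of five
exchange relations \cite[Theorem 3.14]{CR}, together with the classical
version of the first three.

The proof in \cite{CR} follows \cite{Skly,PWZ}. One derives a
differential equation, with a quantum correction, for the product of
two transition matrices, and deduces a finite volume RTT relation for
$gl(M+1|N)$. The difficulty lies in the infinite volume limit. Because
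of the quantum correction, the limit of the product differs from the
product of the limits by singular matrices, which have to be computed
and regularized. One arrives at two different distribution-valued
$R$-matrices, from which the five relations are extracted. The
classical relations are obtained by a separate calculation.

Yangian actions for such models can also be built from Dunkl operators
(see e.g. \cite{CC}) or from a Zamolodchikov-Faddeev (ZF) algebra
\cite{Rag}. The generating matrix then acts as a product of
$R$-matrices by construction. To deduce the theorem in this way, one
has to know that the normal-ordered monodromy matrix of the canonical
fields is such a product. In \cite{MRSZ}, for instance, this
information is itself derived from the infinite volume RTT relation.

Our purpose is to obtain it directly. After recalling the Bethe waves
(section \ref{sec2}), we write down the quantum Jost solution in closed
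form. This is Lemma \ref{jost}, and its proof uses only the jump
condition of the $\delta$ interaction. The monodromy matrix and the
five relations follow (section \ref{sec3}), and then their classical
version (section \ref{sec4}). We need no equation for a product of
transition matrices, no finite volume relation and no singular
$R$-matrix. Only definitions are taken from \cite{CR}.

Several ingredients are old. The Bethe waves are Yang's \cite{Yang}.
Their completeness goes back to Gaudin \cite{Gau}, and our proof is a
position space form of the usual contour argument (see \cite{HO}). For
one bosonic field, the treatment of the monodromy matrix as an integral
operator on wave functions, and the link between its diagonal entries
and products of first order differential operators, belong to the line
of work \cite{Skly79,Gut,DK}; see also \cite{Vla}. Finally, the ansatz
of Lemma \ref{jost} has the same step-function structure as the
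eigenstates of the Dicke model found by Rupasov and Yudson \cite{RY},
the auxiliary space playing the r\^ole of the atom. Our contribution is
to use this ansatz for the graded auxiliary problem, and to derive the
whole theorem from it.

\section{The NLSS equation and its Bethe waves\label{sec2}}

\subsection{Fock representation}

Let $K=M+N$, and let $V=\CC^{M|N}$ have basis $e_1,\ldots,e_K$, with
parities $[j]$. We denote by $P_{ab}$ the super-permutations of
$V^{\otimes n}$ (see appendix). The fields form a column
$\Phi=\sum_j\phi_je_j$ and a row $\Phidag$. For a coupling constant
$g>0$, the basic conserved quantities are
\begin{equation}\label{NPH}
\hat N=\int\Phidag\Phi\,dx,\qquad \hat P=\int\Phidag\prt\Phi\,dx,\qquad
H=\int\big(\prt\Phidag\prt\Phi+g(\Phidag\Phi)^2\big)dx .
\end{equation}

An $n$-particle \emph{wave function} is a map
$\psi:\RR^n\to V^{\otimes n}$ such that $\psi(s_ax)=P_{a,a+1}\psi(x)$,
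where $s_a$ exchanges $x_a$ and $x_{a+1}$. Away from the walls
$x_a=x_b$, it is determined by its restriction to the chamber
$C_n=\{x_1>\cdots>x_n\}$. The $n$-particle space is
$\cf_n=L^2(C_n,V^{\otimes n})$. For $\psi$ in $\cf_n$ and $v$ in
$V\otimes\cf_{n-1}$, the canonical quantum fields act by
\begin{equation}\label{fields}
[\Phi(z)\psi](x_2,\ldots,x_n)=\psi(z,x_2,\ldots,x_n),\qquad
[\Phidag(z)v](x)=\sum_{a=1}^n\delta(z-x_a)\,c_a\,v(x_{\hat a}).
\end{equation}
Here $x_{\hat a}$ is $x$ with $x_a$ omitted, and
$c_a=P_{a-1,a}\cdots P_{12}$ carries the first tensor factor to place
$a$. The normal-ordered Hamiltonian is
$-\sum_a\prt_a^2+2g\sum_{a<b}\delta(x_a-x_b)$. This means that it is
the free Hamiltonian away from the walls, with the conditions
\begin{equation}\label{jump}
\psi\big|_{x_a=x_b+0}=\psi\big|_{x_a=x_b-0}\,,\qquad
\prt_a\psi\big|_{x_a=x_b+0}=(\prt_a+g)\psi\big|_{x_a=x_b-0}
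\end{equation}
at the points which lie on a single wall.

\subsection{Bethe waves}

We set
\begin{equation}
R_{ab}(\kappa)=\frac{\kappa-igP_{ab}}{\kappa+ig},\qquad
S_a(\kappa)=R_{a,a+1}(\kappa)P_{a,a+1}.
\end{equation}
Yang's identities \cite{Yang}
\begin{equation}\label{YBE}
\begin{gathered}
R_{12}(\kappa)R_{12}(-\kappa)=1,\\
R_{12}(\kappa-\kappa')R_{13}(\kappa)R_{23}(\kappa')
=R_{23}(\kappa')R_{13}(\kappa)R_{12}(\kappa-\kappa')
\end{gathered}
\end{equation}
are checked by expansion in the group algebra of $\mathfrak S_3$, so
that the grading does not affect them. They say that
$$
[\rho(s_a)f](p)=S_a(p_a-p_{a+1})f(s_ap)
$$
defines an action of $\Sn$ on $V^{\otimes n}$-valued functions of
$p=(p_1,\ldots,p_n)$.

\begin{defi}
An amplitude is a function $f$, defined on an $\Sn$-invariant set of
momenta, such that
\begin{equation}\label{ampl}
f(p)=S_a(p_a-p_{a+1})f(s_ap),\qquad a=1,\ldots,n-1.
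\end{equation}
A point $p\in\CC^n$ is generic if $p_a-p_b\neq0,\pm ig$ for $a\ne b$.
If $f$ is an amplitude on the orbit of a generic point $p$, its Bethe
wave is the wave function equal to $\sum_{q\in\Sn p}f(q)e^{iq\cdot x}$
on $C_n$.
\end{defi}
On a generic orbit there is exactly one amplitude with a given value at
$p$. It is obtained by applying $\sum_\sigma\rho(\sigma)$ to a function
supported at $p$.

\begin{lem}\label{bethe}
Every Bethe wave satisfies (\ref{jump}).
\end{lem}
\prf By symmetry, it is enough to consider a wall $x_a=x_{a+1}$ of
$C_n$. Group the terms $q$ and $s_aq$, and write $\kappa=q_a-q_{a+1}$,
$y=x_a-x_{a+1}$ and $f(s_aq)=(\kappa+ig)\xi$. Up to an exponential
which is symmetric in $x_a,x_{a+1}$, their sum is
$$
\big[(\kappa P_{a,a+1}-ig)e^{i\kappa y/2}
+(\kappa+ig)e^{-i\kappa y/2}\big]\xi,\qquad y>0 .
$$
If $P_{a,a+1}\xi=\xi$, its even extension is
$2\big(\kappa\cos\frac{\kappa y}2+g\sin\frac{\kappa|y|}2\big)\xi$. If
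$P_{a,a+1}\xi=-\xi$, its odd extension is a multiple of
$\sin\frac{\kappa y}2\,\xi$. Both satisfy (\ref{jump}). \finprf

Let $\cs_n$ be the space of Schwartz amplitudes on $\RR^n$. For
$f\in\cs_n$, let $Wf$ be the wave function which coincides on $C_n$
with
$$
\check f(x)=\int_{\RR^n}\frac{d^np}{(2\pi)^n}\,f(p)\,e^{ip\cdot x}.
$$
It is rapidly decreasing, and it is an absolutely convergent integral
of Bethe waves over $p\in C_n$. Our domain will be
$\cd=\bigoplus_nW\cs_n$ (finite sums).

\begin{lem}\label{dense}
$W\cs_n$ contains every smooth $\psi$ with compact support in $C_n$. In
particular, $\cd$ is dense in the Fock space.
\end{lem}
\prf Extend $\psi$ by zero outside $C_n$, and let $\hat\psi$ be its
Fourier transform. Then $f=\sum_\sigma\rho(\sigma)\hat\psi$ belongs to
$\cs_n$. To get $Wf=\psi$, we show that the terms $\sigma\neq1$ vanish
on $C_n$. Since
$\frac{ig}{\kappa+ig}=g\int_0^\infty e^{(i\kappa-g)s}ds$, the action in
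position space is
$$
[\rho(s_a)F](x)=P_{a,a+1}F(s_ax)-g(1+P_{a,a+1})
\int_0^\infty ds\,e^{-gs}F(\ldots,x_{a+1}-s,x_a+s,\ldots).
$$
Thus $F$ is evaluated after two neighbouring entries of $x$ have been
exchanged. The entry which goes to the higher place can only increase,
and the other can only decrease.

Take $x\in C_n$ and a reduced word for $\sigma\ne1$, so that no two
entries are exchanged twice. Let $a$ be the first place whose final
occupant is not the initial one. The initial occupant moves only to
higher places, and ends with a value at least $x_a$. The final occupant
comes from a place $b>a$ and moves only to lower places, and ends with
a value at most $x_b<x_a$. Hence $\psi$ is evaluated outside $C_n$,
where it vanishes. \finprf

\section{Jost solutions and super-Yangian symmetry for NLSS\label{sec3}}

\subsection{Quantum monodromy matrix}

The Lax matrix of \cite{CR} acts on $V\oplus\CC$. We display it
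together with the matrix obtained by gauging away its diagonal part:
$$
L(\lda;z)=\begin{pmatrix}i\lda/2&i\sqrt g\,\Phi(z)\\
-i\sqrt g\,\Phidag(z)&-i\lda/2\end{pmatrix},\qquad
U(z)=i\sqrt g\begin{pmatrix}0&e^{-i\lda z}\Phi(z)\\
-e^{i\lda z}\Phidag(z)&0\end{pmatrix}.
$$

\begin{defi}
The quantum Jost solution and the quantum monodromy matrix are
\begin{gather}
\cj(\lda;z)=\sum_{m\ge0}\int_{z>z_1>\cdots>z_m}d^mz\;
{:}\,U(z_1)\cdots U(z_m)\,{:}\ ,\label{series}\\
\ct(\lda)=\cj(\lda;+\infty)=
\begin{pmatrix}t(\lda)&b(\lda)\\ *&D(\lda)\end{pmatrix},
\end{gather}
where the colons denote normal ordering. The classical objects are
given by the same series in the classical fields.
\end{defi}

Let us see how these series act. In each term, creation and
annihilation operators alternate along the line. Apply a term to a wave
function and evaluate the result at $x$. By (\ref{fields}), the
creation points are pinned at some of the coordinates $x_{a_r}$, so
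that only finitely many terms contribute. Each is an integral of the
wave function over the annihilation points $y_r$, with the weight
$e^{i\lda(\sum x_{a_r}-\sum y_r)}$ and a permutation of the tensor
factors. The points come in pairs, with $y_r<x_{a_r}$ in $D$ and
$y_r>x_{a_r}$ in $t$. We therefore take
\begin{equation}\label{half}
\im\lda<0\ \text{ in }t(\lda),\qquad
\im\lda>0\ \text{ in }D(\lda),\qquad \lda\in\RR\ \text{ in }b(\lda).
\end{equation}
The weights in $t$ and $D$ then have modulus
$\prod_re^{-|\im\lda|\,|x_{a_r}-y_r|}$. The integrals converge
absolutely on bounded wave functions, and Young's inequality gives, in
the $n$-particle sector,
\begin{equation}\label{bound}
\|t(\lda)\|,\ \|D(\lda)\|\ \le\ \big(1+g/|\im\lda|\big)^n .
\end{equation}
At finite $z$, the two columns of $\cj$ converge in the same
half-planes: the only unpaired integration is over a point $y<z$ in the
second column, with weight $e^{-i\lda y}$. On rapidly decreasing wave
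functions, all these integrals are continuous up to the real axis,
where those defining $b(\lda)$ converge absolutely too. Thus, for real
$\lda$, the series $t$ and $D$ are the boundary values $t(\lda-i0)$ and
$D(\lda+i0)$.

Now let $u$ be an $n$-particle wave function, and $v$ a $V$-valued
$(n-1)$-particle wave function. Isolating the factor $U(z_1)$ in
(\ref{series}), we see that $\binom{v_z}{u_z}=\cj(\lda;z)\binom vu$
solves the \emph{auxiliary problem}
\begin{align}
v_z(x)&=v(x)+i\sqrt g\int_{-\infty}^zdy\,e^{-i\lda y}\,u_y(y,x),
\label{aux1}\\
u_z(x)&=u(x)-i\sqrt g\sum_{a:\,x_a<z}e^{i\lda x_a}\,
c_a\,v_{x_a}(x_{\hat a}),\label{aux2}
\end{align}
for $x$ off the walls. Normal ordering is expressed by the strict
inequality $x_a<z$: it removes from $u_y(y,x)$ the terms in which the
particle annihilated at $y$ is one of the created ones.

This system has at most one solution. Indeed, call level of $(z,x)$ the
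number of coordinates $x_a<z$. Then (\ref{aux2}) gives $u_z$ at level
$\ell$ from $v_z$ at lower levels, and (\ref{aux1}) gives $v_z$ at
level $\ell$ from $u_z$ at levels at most $\ell$.

\subsection{Solving the auxiliary problem}

We introduce the operators
\begin{equation}
\nabla_a=\begin{cases}\prt_a-i\lda&\text{if }x_a\ge z,\\
\prt_a-i\lda+g&\text{if }x_a<z,\end{cases}
\end{equation}
where the derivatives are taken pointwise, away from the walls.

\begin{lem}\label{jost}
Let $G$ be an $n$-particle Bethe wave, with real or complex momenta,
and set
\begin{equation}\label{ansatz}
u_z=\nabla_1\cdots\nabla_nG,\qquad
v_z=i\sqrt g\,e^{-i\lda z}\,
\big(\nabla_2\cdots\nabla_nG\big)\big|_{x_1=z}\,.
\end{equation}
If $v_z$ has a pointwise limit $v$ as $z\to-\infty$, then
(\ref{ansatz}) solves (\ref{aux1})-(\ref{aux2}) with this $v$ and with
$u=\prod_a(\prt_a-i\lda)G$.
\end{lem}
\prf Fix $x$ and let $z$ increase. The function $u_z(x)$ is piecewise
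constant, and starts from $u(x)$. When $z$ crosses $x_1$, it jumps by
$$
g\,\nabla_2\cdots\nabla_nG=-i\sqrt g\,e^{i\lda x_1}v_{x_1}(x_{\hat1}).
$$
The other jumps follow by symmetry, which proves (\ref{aux2}).

Between the points $x_2,\ldots,x_n$, differentiation of (\ref{ansatz})
gives $\prt_zv_z(x)=i\sqrt g\,e^{-i\lda z}u_z(z,x)$. When $z$ crosses
$x_a$, the expression $\nabla_aG$ passes from
$$
(\prt_a-i\lda)G\big|_{x_a=x_1+0}\qquad\text{to}\qquad
(\prt_a-i\lda+g)G\big|_{x_a=x_1-0}\,.
$$
These are equal by Lemma \ref{bethe}. The other $\nabla_b$, $b\ne1,a$,
are tangent to the wall and preserve the equality. Hence $v_z$ is
continuous in $z$, and (\ref{aux1}) follows. \finprf

It remains to look at (\ref{ansatz}) for large $|z|$. For any list of
momenta $p$, we write
$$
d(\lda;p)=\prod_a\frac{\lda-p_a+ig}{\lda-p_a}.
$$

\begin{prop}\label{closed}
Under the conditions (\ref{half}), the entries of $D$, $t$ and $b$
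preserve $\cd$. They send $Wf$ to $Wf'$, where
\begin{align}
D(\lda):\quad f'(p)&=d(\lda;p)\,f(p),\label{formD}\\
t(\lda):\quad f'(p)&=d(\lda;p)\,
R_{01}(\lda-p_1)\cdots R_{0n}(\lda-p_n)\,f(p),\label{formt}\\
b(\lda):\quad f'(p)&=i\sqrt g\,d(\lda;p)\,f(\lda,p).\label{formb}
\end{align}
In (\ref{formt}), $f\in V\otimes\cs_n$ and the auxiliary factor is
labelled $0$. In (\ref{formb}), $f\in\cs_n$ and
$f'\in V\otimes\cs_{n-1}$.
\end{prop}
\prf On $e^{iq\cdot x}$, the operator $\nabla_a$ is the multiplication
by $-i(\lda-q_a)$ for $x_a\ge z$, and by $-i(\lda-q_a+ig)$ for $x_a<z$.
By Fubini's theorem, it suffices to prove (\ref{formD}) and
(\ref{formt}) for a Bethe wave $\psi$ with distinct real momenta $p$
and amplitude $f$.

\medskip
\emph{The entry $D$.} Apply Lemma \ref{jost} to
$G=\psi/\prod_a(ip_a-i\lda)$. Then $u=\psi$, and $v=0$ since
$\im\lda>0$. When $z$ exceeds all the $x_a$, we have
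$u_z=d(\lda;p)\psi$. This is (\ref{formD}).

\medskip
\emph{The block $t$.} We regard the auxiliary space as one more
particle, of momentum $\lda$. By continuity we may assume
$\im\lda\ne-g$, so that $(p,\lda)$ is generic. Let
$c=P_{n-1,n}\cdots P_{01}$, and let $h$ be the amplitude on the orbit
of $(p,\lda)$ with $h(p,\lda)=c\,f(p)$. For every $q\in\Sn p$, relation
(\ref{ampl}) gives $h(q,\lda)=c\,f(q)$, and then
\begin{equation}\label{h}
\begin{aligned}
h(\lda,q)&=S_0(\lda-q_1)\cdots S_{n-1}(\lda-q_n)\,c\,f(q)\\
&=R_{01}(\lda-q_1)\cdots R_{0n}(\lda-q_n)\,f(q).
\end{aligned}
\end{equation}
In particular, the last expression is an amplitude in $q$.

Apply Lemma \ref{jost} to the Bethe wave $G$ of $h$. Every exponential
in $G$ contains the momentum $\lda$, so that $u=0$. Let $x\in C_n$. For
$z<x_n$ we have $G(z,x)=c^{-1}G(x,z)$, and the $\nabla$'s kill all the
terms except those in which $z$ carries the momentum $\lda$. Hence
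$$
v_z=v=i\sqrt g\,(-i)^n\prod_a(\lda-p_a)\;\psi .
$$
For $z\to+\infty$, the terms in which $z$ carries a real momentum are
$O(e^{z\im\lda})$ and disappear. What remains is
$$
[t(\lda)v](x)=i\sqrt g\,(-i)^n\prod_a(\lda-p_a+ig)
\sum_{q\in\Sn p}h(\lda,q)\,e^{iq\cdot x}.
$$
Together with (\ref{h}), this is (\ref{formt}).

\medskip
\emph{The column $b$.} Take the other component $v_z$ of the solution
used for $D$, and integrate it over the momenta. For $\im\lda>0$, the
operator
$$
[I_aF](x)=\int_0^\infty ds\,e^{i\lda s}F(\ldots,x_a-s,\ldots)
$$
inverts $\prt_a-i\lda$ on plane waves. Thus, for the data $v=0$, $u=Wf$
and for $z>x_2>\cdots>x_n$,
$$
v_z(x)=i\sqrt g\int_{-\infty}^zdy\,e^{-i\lda y}
\Big[\prod_{a=2}^n(1+gI_a)\check f\Big](y,x).
$$
Both sides are continuous up to real $\lda$. We take $\lda$ real and
let $z\to+\infty$. Then $b(\lda)Wf$ is, on the chamber,
$i\sqrt g\prod_a(1+gI_a)$ applied to the inverse Fourier transform of
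$f(\lda,\cdot)$.

Since $S_a(0)=-1$, relation (\ref{ampl}) forces $f$ to vanish whenever
two momenta coincide. So $f(\lda,p)$ is $\prod_a(\lda-p_a)$ times a
Schwartz function, and its inverse Fourier transform is
$\prod_a(\prt_a-i\lda)F$ with $F$ Schwartz. On Schwartz functions,
$I_a(\prt_a-i\lda)=1$ also for real $\lda$. We are left with
$i\sqrt g\prod_a(\prt_a-i\lda+g)F$, which is (\ref{formb}). \finprf

In the language of \cite{CR,Rag}, the operators $t(\lda)$ and $b(\lda)$
are $D(\lda)$ times, respectively, the well-bred vertex operator and a
multiple of the ZF annihilation operator.

\subsection{Exchange relations}

\begin{theo}[Caudrelier-Ragoucy]\label{main}
Under the conditions (\ref{half}), the following identities hold on the
dense invariant domain $\cd$:
\begin{align}
[\![t_{ij}(\lda),t_{kl}(\mu)]\!]&=ig\,(-1)^{[j][k]+[i]([j]+[k])}\,
\frac{t_{kj}(\lda)t_{il}(\mu)-t_{kj}(\mu)t_{il}(\lda)}{\lda-\mu},
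\label{tt}\\
t_{ij}(\lda)D(\mu)&=D(\mu)t_{ij}(\lda),\label{tD}\\
D(\lda)D(\mu)&=D(\mu)D(\lda),\label{DD}\\
b_j(\lda)b_k(\mu)&=
\frac{(\mu-\lda)(-1)^{[j][k]}\,b_k(\mu)b_j(\lda)-ig\,b_j(\mu)b_k(\lda)}
{\mu-\lda-ig},\label{bb}\\
b_j(\lda)D(\mu)&=\frac{\lda-\mu-ig}{\lda-\mu}\,D(\mu)b_j(\lda).
\label{bD}
\end{align}
The first three hold on the whole of each $\cf_n$. All five remain true
for real $\lda,\mu$, as boundary values in the sense of distributions.
The denominator in (\ref{bD}) then reads $\lda-\mu-i0$.
\end{theo}
\prf By Property \ref{closed}, it is enough to check the relations on
amplitudes. There, $D$ is the multiplication by a scalar function and
$t$ by a matrix function, whence (\ref{tD}) and (\ref{DD}). Applying
(\ref{YBE}) once for each factor of (\ref{formt}), we get
\begin{equation}\label{RTT}
(\lda-\mu-igP_{00'})\,t_0(\lda)t_{0'}(\mu)
=t_{0'}(\mu)t_0(\lda)\,(\lda-\mu-igP_{00'}),
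\end{equation}
whose components are (\ref{tt}) (see appendix). Relation (\ref{bD}) is
the identity
$$
d\big(\mu;(\lda,p)\big)=\frac{\mu-\lda+ig}{\mu-\lda}\,d(\mu;p).
$$
Relation (\ref{bb}) is trivial for $\lda=\mu$. For
$\kappa=\mu-\lda\ne0$, the product $b_j(\lda)b_k(\mu)$ sends $f$ to
$$
-g\,d(\lda;p)\,d(\mu;p)\,\frac{\kappa+ig}{\kappa}\,f_{kj}(\mu,\lda,p),
$$
where the indices refer to the first two tensor factors. After
cancellation of the common factors, (\ref{bb}) becomes
$$
(\kappa+ig)f_{kj}(\mu,\lda,p)=
\kappa\,(-1)^{[j][k]}f_{jk}(\lda,\mu,p)-ig\,f_{kj}(\lda,\mu,p),
$$
and this is (\ref{ampl}) for $a=1$.

The extension to $\cf_n$ follows from Lemma \ref{dense} and
(\ref{bound}). Finally, apply any of the relations to a vector of
$\cd$. The common value of its two sides is holomorphic in the non-real
arguments. By (\ref{bound}), it grows at most like a power of their
inverse distances to the real axis. It therefore has a boundary value
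in the sense of distributions, and the identity passes to the limit.
\finprf

\subsection{The hierarchy}

Expanding (\ref{formD}) and (\ref{formt}) in powers of $\lda^{-1}$
along the imaginary axis, we obtain coefficients which are polynomial
in $p$, and so preserve $\cd$. By (\ref{tt}), those of $t$ satisfy the
defining relations of $Y(gl(M|N))$. As for $D$, the formula
$$
\log d(\lda;p)=\sum_{m\ge1}\frac1{m\lda^m}
\sum_a\big(p_a^m-(p_a-ig)^m\big)
$$
shows that its coefficients generate the same algebra as the
Hamiltonians $H^{(m)}=\sum_ap_a^m$, $m\ge0$, of the NLSS hierarchy. We
have $H^{(0)}=\hat N$, $iH^{(1)}=\hat P$ and, by Lemma \ref{bethe},
$H^{(2)}=H$. Explicitly,
\begin{align*}
D(\lda)={}&1+\frac{ig}{\lda}\hat N
+\frac g{\lda^2}\Big(\hat P-\frac g2\hat N(\hat N-1)\Big)\\
&+\frac{ig}{\lda^3}\Big(H+g(\hat N-1)\hat P
-\frac{g^2}6\hat N(\hat N-1)(\hat N-2)\Big)+O(\lda^{-4}).
\end{align*}
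Hence (\ref{tD}) states that $Y(gl(M|N))$ is a symmetry of the whole
quantum hierarchy.

\section{Classical super-Yangian symmetry\label{sec4}}

In this section the fields are classical Schwartz functions, the
fermionic ones being Grassmann-valued. The series (\ref{series})
converge, since an ordered integral of $m$ fields is bounded by
$\mathrm{const}^m/m!$. Real spectral parameters are again reached as
boundary values. The Poisson bracket is normalized in the appendix.

\begin{theo}
The classical monodromy matrix satisfies
\begin{gather}
\{t_0(\lda),t_{0'}(\mu)\}=\frac g{\lda-\mu}\,
\big[P_{00'},t_0(\lda)t_{0'}(\mu)\big],\label{cltt}\\
\{D(\lda),t(\mu)\}=0,\qquad\{D(\lda),D(\mu)\}=0,\label{clD}\\
\log D(\lda)=\frac{ig}\lda\hat N+\frac g{\lda^2}\hat P
+\frac{ig}{\lda^3}H+O(\lda^{-4}).\label{clH}
\end{gather}
\end{theo}
\prf In $t$ and $D$, a term with $m$ pairs $\phi^\dagger,\phi$ carries
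the factor $g^m$. Bring the products in (\ref{tt})-(\ref{DD}) to normal
order by Wick's theorem. A term with $r$ contractions and $m$ remaining
pairs then carries $g^{m+r}$. For a given $m$ there are finitely many
terms, and their kernels are bounded functions, thanks to the
exponential weights.

A normal-ordered series which vanishes on the Fock space has vanishing
graded-symmetric kernels, because a first non-zero kernel, of degree
$m$, would act non-trivially on $\cf_m$. For each $m$, Theorem
\ref{main} thus gives an identity between kernels, polynomial in $g$
and valid for all $g>0$. Take the coefficient of $g^{m+1}$. In a
super-commutator, this selects the terms with one contraction, that is
$i$ times the Poisson bracket. On the right of (\ref{tt}), it selects
the terms without contraction, that is the classical product. This
proves (\ref{cltt}) and (\ref{clD}).

The last formula is the usual Riccati computation. Let $\binom vu$ be
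the last column of the classical $\cj(\lda;z)$, and put
$w=e^{i\lda z}v/(\sqrt g\,u)$. From $\prt_z\cj=U\cj$ we get
$$
\prt w=i\lda w+i\Phi+ig\,w\,(\Phidag w),\qquad
\log D=-ig\int\Phidag w\,dz .
$$
Solving order by order at large $\lda$ gives
$$
w=-\frac{\Phi}\lda+\frac{i\prt\Phi}{\lda^2}
+\frac{\prt^2\Phi-g\,\Phi\,(\Phidag\Phi)}{\lda^3}+O(\lda^{-4}),
$$
and (\ref{clH}) follows from (\ref{NPH}). \finprf

\section*{Conclusion}

The super-Yangian symmetry of the NLSS hierarchy, quantum and
classical, follows from the single formula (\ref{ansatz}). That formula
works because the jump of the operators $\nabla_a$ compensates the jump
of the derivative of a Bethe wave. The RTT relations for the full
$(K+1)\times(K+1)$ matrix, which serve as intermediate steps in
\cite{CR}, are bypassed, and we have not reproved them. Note also that
$t$ and $D$ are polynomials in $g$ on each $\cf_n$, so that
(\ref{tt})-(\ref{DD}) extend to the attractive case without any study
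of bound states.

\appendix
\section{Appendix}

\subsection{Auxiliary spaces}

We have $[j]=0$ for $j\le M$ and $[j]=1$ for $j>M$, and
$[\![A,B]\!]=AB-(-1)^{[A][B]}BA$. On two adjacent factors, the
super-permutation is
$P(e_i\otimes e_j)=(-1)^{[i][j]}e_j\otimes e_i$. These operators
generate a unitary action of the symmetric group, in which $P_{ab}$
represents the transposition $(a\,b)$.

Matrices of operators act as block matrices:
$$
t(e_j\otimes\psi)=\sum_ie_i\otimes t_{ij}\psi,\qquad
b\,\psi=\sum_je_j\otimes b_j\psi .
$$
With two auxiliary spaces $0,0'$, we set $t_{0'}=1\otimes t$ and
$t_0=P_{00'}t_{0'}P_{00'}$. The matrix elements from $e_j\otimes e_l$
to $e_i\otimes e_k$ are then
\begin{align*}
t_0(\lda)t_{0'}(\mu)&:\quad(-1)^{[k]([i]+[j])}\,t_{ij}(\lda)t_{kl}(\mu),\\
t_{0'}(\mu)t_0(\lda)&:\quad(-1)^{[l]([i]+[j])}\,t_{kl}(\mu)t_{ij}(\lda),\\
P_{00'}t_0(\lda)t_{0'}(\mu)&:\quad(-1)^{[i][j]}\,t_{kj}(\lda)t_{il}(\mu),\\
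t_{0'}(\mu)t_0(\lda)P_{00'}&:\quad(-1)^{[i][j]}\,t_{kj}(\mu)t_{il}(\lda).
\end{align*}
Inserting them in (\ref{RTT}) gives (\ref{tt}).

\subsection{Poisson brackets}

We use the graded bracket with
$\{\phi_j(x),\phi^\dagger_k(y)\}=-i\delta_{jk}\delta(x-y)$. The terms
with one contraction in $[\![\,{:}F{:}\,,\,{:}G{:}\,]\!]$ then add up
to $i\,{:}\{F,G\}{:}$. The components of $\{t_0,t_{0'}\}$ carry the
same signs as those of $t_0t_{0'}$. This normalization is the
correspondence $[\ ,\ ]\to i\hbar\{\ ,\ \}$ used for the classical
limit in \cite[section 3.2]{CR}. The opposite sign, which appears in
\cite[section 2.2]{CR}, changes the sign of the right-hand side of
(\ref{cltt}) and nothing else.

\begin{thebibliography}{99}

\bibitem{Gut} E. Gutkin, \textit{Quantum nonlinear Schr\"odinger
equation: two solutions}, Phys. Rep. \textbf{167} (1988) 1.

\bibitem{MuWa} S. Murakami and M. Wadati, \textit{Connection between
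Yangian symmetry and the quantum inverse scattering method}, J. Phys.
\textbf{A29} (1996) 7903.

\bibitem{MRSZ} M. Mintchev, E. Ragoucy, P. Sorba and Ph. Zaugg,
\textit{Yangian symmetry in the nonlinear Schr\"odinger hierarchy},
J. Phys. \textbf{A32} (1999) 5885, \texttt{hep-th/9905105}.

\bibitem{CR} V. Caudrelier and E. Ragoucy, \textit{Lax pair and
super-Yangian symmetry of the non-linear super-Schr\"odinger equation},
J. Math. Phys. \textbf{44} (2003) 5706, \texttt{math.QA/0306115}.
Statement numbers refer to the arXiv version.

\bibitem{Skly} E. K. Sklyanin, \textit{Quantum version of the method of
inverse scattering problem}, J. Sov. Math. \textbf{19} (1982) 1546.

\bibitem{PWZ} F.-C. Pu, Y.-Z. Wu and B.-H. Zhao, \textit{Quantum
inverse scattering method for multicomponent non-linear Schr\"odinger
model of bosons or fermions with repulsive coupling}, J. Phys.
\textbf{A20} (1987) 1173.

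\bibitem{CC} V. Caudrelier and N. Cramp\'e, \textit{Integrable
$N$-particle Hamiltonians with Yangian or reflection algebra symmetry},
\texttt{math-ph/0310028}.

\bibitem{Rag} E. Ragoucy, \textit{Vertex operators for quantum groups
and application to integrable systems}, J. Phys. \textbf{A35} (2002)
7929.

\bibitem{Yang} C. N. Yang, \textit{Some exact results for the many-body
problem in one dimension with repulsive delta-function interaction},
Phys. Rev. Lett. \textbf{19} (1967) 1312.

\bibitem{Gau} M. Gaudin, \textit{Bose gas in one dimension. I. The
closure property of the scattering wavefunctions}, J. Math. Phys.
\textbf{12} (1971) 1674.

\bibitem{HO} G. J. Heckman and E. M. Opdam, \textit{Yang's system of
particles and Hecke algebras}, Ann. Math. \textbf{145} (1997) 139.

\bibitem{Skly79} E. K. Sklyanin, \textit{Method of the inverse
scattering problem and the nonlinear quantum Schr\"odinger equation},
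Sov. Phys. Dokl. \textbf{24} (1979) 107.

\bibitem{DK} B. Davies and V. E. Korepin, \textit{Higher conservation
laws for the quantum non-linear Schr\"odinger equation} (1989),
\texttt{arXiv:1109.6604}.

\bibitem{Vla} B. Vlaar, \textit{A non-symmetric Yang-Baxter algebra for
the quantum nonlinear Schr\"odinger model}, \texttt{arXiv:1207.0723}.

\bibitem{RY} V. I. Rupasov and V. I. Yudson, \textit{Exact Dicke
superradiance theory: Bethe wavefunctions in the discrete atom model},
Sov. Phys. JETP \textbf{59} (1984) 478.

\end{thebibliography}

\end{document}
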